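# Design-Based Causal Inference from the Law of Demand Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Riesz estimator of Harshaw, Sävje and Wang when its model spaces are misspecified and every unit may strongly affect every other. We assume only that outcomes are bounded and obey the law of demand. This holds in welfare-maximizing allocations, in quasi-linear competitive equilibria with any number of goods, and in monotone games. We construct a design that moves the units' incentives along their Riesz representors for a short random time. Under this design, a single experiment estimates the design-specific direct or spillover effect at the rate $n^{-1/4}$, uniformly over all such systems. The estimator stays unbiased and root-$n$ consistent if the model spaces are correct. For effects of incentives, a matching lower bound shows that the rate is minimax, that no estimator is uniformly consistent under a fixed design, and that the accompanying confidence intervals have optimal width up to a constant.

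## 1 Introduction

Design-based analyses of experiments with interference usually begin by limiting who can affect whom, or by how much. Interference is taken to follow a sparse network, to fade with distance, or to pass through a few smooth aggregates. Such limits are hard to defend when outcomes come from a market or an optimizing platform. Changing one participant's price may then rearrange the whole allocation.

This paper shows that these limits can be replaced by the law of demand, which says that quantities move, in aggregate, in the direction of a change in incentives. The law follows from optimization and requires no sparsity, continuity or uniqueness of equilibrium. We determine how precisely causal effects can be estimated under it, and by which experiment.

We work in the framework of Harshaw, Sävje and Wang (2022). They define effects as linear functionals on model spaces and estimate them with Riesz representors. Their guarantees assume that the model spaces contain the true potential outcome functions, and they leave the behavior of the estimator under misspecification as an open question. Its expectation is easy to describe: it is the effect of the projections of the true functions on the model spaces. The difficulty is that one experiment may say little about this expectation, because all units can move together.

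The paper makes three contributions.

1. In Section 5, we construct the *Riesz flow design*, which adds one random scalar to an ordinary design with independent assignments. It preserves unbiasedness and the root-$n$ rate under correct specification.

2. In Section 6.1, we prove that the Riesz estimator has mean square error $O(n^{-1/2})$ under this design for every bounded system obeying the law of demand, however wrong the model spaces are.

3. In Section 6.3, we prove a lower bound for effects of incentives that covers all estimators and all ways of choosing the intervention. It matches the upper bound in the sample size, the confidence level and the amount of randomness in the design. It also shows that consistency is impossible if either the random scalar or the law of demand is removed.

## 2 Illustrative Examples

### 2.1 Overview

Each unit $i$ faces an incentive $w_i$, which is a payment per unit of its outcome $y_i$. Discounts, subsidies and ranking boosts are examples. In its basic form, the law of demand states that
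$$\sum_{i=1}^n \{y_i(w)-y_i(w')\}(w_i-w_i')\ge 0\qquad\text{for all } w,w'.$$
Individual spillovers may have either sign and any size.

A weighting estimator has the form $n^{-1}\sum_i R_iY_i$. If we push the incentives in the direction of the weights $R$, the law of demand makes the estimator increase. It also implies that an unusually large estimate can occur only if the typical estimate rises to the same level after a short further push. The typical estimate is bounded, so such rises are rare. A push of random length is therefore unlikely to end where the estimator is unreliable.

### 2.2 A Two-Price Experiment

Let $\xi_1,\dots,\xi_n$ be independent uniform signs, and give unit $i$ the incentive $\sigma\xi_i$. The Horvitz–Thompson estimator $\hat\tau=2n^{-1}\sum_i\xi_iY_i$ is unbiased for the average direct effect
$$\tau(\sigma)=\frac1n\sum_{i=1}^n\Big(\mathrm E[Y_i\mid \xi_i=1]-\mathrm E[Y_i\mid \xi_i=-1]\Big).$$

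For a fixed $\sigma$, the estimator can fail. Let $y_i(w)=(1+w_i)/2$ if $n^{-1}\sum_j(w_j^2+2w_j)>\sigma^2$, and let $y_i(w)=0$ otherwise. This map is a subgradient of a convex function, so it obeys the law of demand. The estimate is close to $\sigma$ when most signs are positive and is zero otherwise, while $\tau(\sigma)\to\sigma/2$.

Now draw $\sigma$ uniformly from $[\sigma_0,\sigma_1]\subset(0,1]$ before running the experiment. For every $y$ with values in $[-1,1]^n$ that obeys the law of demand,
$$\mathrm E\big[(\hat\tau-\tau(\sigma))^2\big]\le \frac{C\sigma_1}{(\sigma_1-\sigma_0)\sqrt n},\tag{1}$$
where $C$ is a universal constant. Thus the ordinary A/B test consistently estimates the direct effect of the prices that were used.

Interference need not be weak at the selected $\sigma$, as the next result shows.

**Proposition 2.1.** *For all large $n$, there is a map $y$ with values in $\{-1,1\}^n$ that obeys the law of demand and has the following property for every $\sigma\in(0,1]$. With probability at least $1/2$, reversing the assignment of one uniformly chosen unit reverses the outcomes of at least $n/10$ units.*

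### 2.3 Continuous Incentives and Spillover Effects

Suppose the experimenter uses a linear-in-means model on a network of bounded degree, and targets the coefficient on the neighbors' average incentive. If the incentives $W_i^0$ are independent with mean zero and variance $v$, the Riesz representor is $R_i=v^{-1}\sum_{j\sim i}W_j^0$. To first order, our design assigns $W_i^0+SR_i$ for one small random number $S$. It therefore gives neighbors a slight correlation of random size. The estimator is then consistent even if the true interference has nothing to do with the network.

### 2.4 Treatments Other than Incentives

Suppose the treatment is a new feature on a platform that computes a welfare-maximizing allocation. Let $R_i$ be the Horvitz–Thompson weight for an exposure contrast. Our design assigns treatments as usual and adds the bonus $SR_iy_i$ to the platform's objective for each unit. The estimator is then consistent for the exposure effect in the presence of these bonuses. With bounded weights and degrees, the bonuses may shrink at any rate slower than $n^{-1/2}$.

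## 3 Related Work

Effects that average over the design go back to Hudgens and Halloran (2008). Our estimand extends the expected exposure effects of Aronow and Samii (2017) and Sävje (2024) to general model spaces. Park and Yang (2026) study related pseudo-true estimands. Robustness to misspecification is especially relevant given the impossibility results of Gao et al. (2026) for testing exposure mappings.

Existing consistency results for such effects restrict the amount or form of interference. Sävje, Aronow and Hudgens (2021) limit the number of dependent pairs, and Sävje (2024) requires weakly dependent specification errors. Leung (2022) assumes decay along a network, while Li and Wager (2022) and Park and Wager (2026) use graph limits. Choi (2017) bounds attributable effects by assuming that treatment effects have a known sign. The minimax theories of Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) take a network model of interference as correct.

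The closest work on markets is by Wager and Xu (2021) and Munro, Kuang and Wager (2025), who also perturb prices. The latter assume independently sampled participants, a fixed number of goods, and a unique, smooth population equilibrium. This structure yields root-$n$ rates and estimates of market-wide indirect effects, which we do not obtain under misspecification. Our result needs none of it. To our knowledge, no earlier consistency theorem covers all systems obeying the law of demand, including those in Proposition 2.1.

The idea behind the upper bound comes from the theory of spin glasses. A concentrated random convex function has a concentrated derivative at most points, and this fact underlies the identities of Ghirlanda and Guerra (1998). See Talagrand (2003, Section 2.12) and Panchenko (2014) for that argument, which already produces the exponent $1/4$. Chatterjee (2009) treats a fixed parameter, and our Proposition 6.3 is the analogue of one step in his proof. Our systems need not have a convex potential, so we argue instead through distances to level sets. The new elements are this mean square bound, the design that makes it apply to Riesz estimators, and the statistical lower bound.

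## 4 The Framework

### 4.1 Interventions and Potential Outcomes

An intervention is a pair $z=(x,w)\in\mathcal X^n\times[-1,1]^n$. Here $w_i$ is the incentive of unit $i$, and $x_i$ is any other treatment, taking values in a Polish space $\mathcal X$. The potential outcomes form a fixed Borel map $y$ from interventions to $[-1,1]^n$. The experimenter performs one intervention $Z$ and observes $Y=y(Z)$.

For $u,v\in\mathbb R^n$, we write
$$\langle u,v\rangle=\frac1n\sum_iu_iv_i,\qquad \|u\|_1=\frac1n\sum_i|u_i|,\qquad \|u\|_2^2=\langle u,u\rangle,\qquad \|u\|_\infty=\max_i|u_i|.$$
The fraction of coordinates in which two $n$-tuples differ is denoted $d(\cdot,\cdot)$.

### 4.2 The Law of Demand

**Assumption 1** (Law of demand). There are constants $K,L\ge0$ such that, for all pairs of interventions,
$$\langle y(x,w)-y(x',w'),\,w-w'\rangle\ge-K\,d(x,x')-L\|w-w'\|_2^2 .$$

The basic law is the case $K=L=0$ with no treatment $x$. The constant $K$ lets treatments change preferences, and $L$ permits bounded departures from the basic law.

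**Proposition 4.1.** *Assumption 1 holds in each of the following settings, for any selection among optima or equilibria.*

*(a) Optimal allocation. The outcomes are $y_i=o_i(\chi,x_i)$, where each $o_i$ takes values in $[-1,1]$ and $\chi$ maximizes $U(\chi,x)+\sum_iw_io_i(\chi,x_i)$ over an arbitrary fixed set. Changing one $x_i$ changes $U$ by at most $K_0$. Then $K=2K_0+4$ and $L=0$.*

*(b) Monotone games. Unit $i$ chooses $y_i\in[-1,1]$ and has marginal payoff $g_i(y,x_i)+w_i$. We have $\langle g(y,x)-g(y',x),y-y'\rangle\le0$, and changing $x_i$ changes $g_i$ by at most $K_0$. The outcome is a Nash equilibrium. Then $K=2K_0$ and $L=0$.*

*(c) Limited interference. We have $\|y(x,w)-y(x',w')\|_2^2\le C^2\{d(x,x')+\|w-w'\|_2^2\}$. Then $K=C/2$ and $L=C$.*

These are standard revealed-preference calculations. By the first welfare theorem, part (a) includes competitive equilibria with quasi-linear utility. It also includes stable matching with transfers and efficient combinatorial auctions. Part (b) is a form of the condition of Rosen (1965), and such games need not have a potential.

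### 4.3 Effects under Misspecification

For each unit, the experimenter specifies a linear space $\mathcal M_i$ of functions of $z$ and a linear functional $\theta_i$ on it. A design $Q$ satisfies *positivity* if each $\mathcal M_i$ consists of square-integrable functions and $\theta_i$ is continuous in the $L^2(Q)$ seminorm. The Riesz representor $r_i^Q$ is then the element of the closure of $\mathcal M_i$ with $\mathrm E_Q[r_i^Qf]=\theta_i(f)$ for all $f\in\mathcal M_i$. The Riesz estimator is
$$\hat\tau=\langle r^Q(Z),Y\rangle .$$

We do not assume that $y_i\in\mathcal M_i$. Let $\Pi_i^Q$ be the projection on the closure of $\mathcal M_i$, and extend $\theta_i$ by continuity. The *effect under design $Q$* is
$$\tau(Q)=\frac1n\sum_{i=1}^n\theta_i(\Pi_i^Qy_i)=\mathrm E_Q\langle r^Q(Z),y(Z)\rangle .$$
The second equality holds because $y_i-\Pi_i^Qy_i$ is orthogonal to $r_i^Q$. If the model spaces are correct, $\tau(Q)$ equals $\tau=n^{-1}\sum_i\theta_i(y_i)$ for every $Q$.

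## 5 The Riesz Flow

### 5.1 Definition

We start from a base design $P$ under which the pairs $Z_i^0=(X_i,W_i^0)$ are independent across units. We use $\omega$ for a possible value of $Z^0$.

**Definition 1.** A *Riesz flow* is a family $W^s$ of functions of $Z^0$, with values in $[-1,1]^n$, that starts at $W^0$ and satisfies
$$\frac{d}{ds}W^s=R^s,\qquad R^s=r^{P_s}(X,W^s),$$
where $P_s$ is the distribution of $Z^s=(X,W^s)$. The *Riesz flow design* of length $a$ draws $S$ uniformly from $[0,a]$, independently of $Z^0$. It performs the intervention $Z^S$ and reports $\hat\tau=\langle R^S,Y\rangle$.

Given $S$, this is the ordinary Riesz estimator for the known design $P_S$, and its target is $\tau(P_S)$.

**Definition 2.** A flow is *$(\rho,\gamma,\mu)$-regular* on an interval if, for all $s,t$ in the interval and all $\omega,\omega'$,
$$\|R^s(\omega)\|_\infty\le\rho,\qquad\|R^t(\omega)-R^s(\omega)\|_\infty\le\gamma|t-s|,\qquad\|W^s(\omega)-W^s(\omega')\|_1\le\mu\, d(\omega,\omega').$$

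Regularity does not involve the potential outcomes, so it can be checked in advance. A regular design of length $a$ changes no incentive by more than $\rho a$.

### 5.2 Construction

The following condition covers polynomial models of bounded order on networks of bounded degree. We write $|\cdot|$ for the unnormalized Euclidean norm.

**Assumption 2** (Regular model spaces). We have $|W_i^0|\le1/2$, and each $\mathcal M_i$ is spanned by the finitely many coordinates of a Borel function $b_i$ that depends only on $(z_j)_{j\in N_i}$. For some $B\ge1$:

- each $N_i$ has at most $B$ elements, and each unit belongs to at most $B$ of these sets;
- $|b_i(z)|\le B$ and $|b_i(x,w)-b_i(x,w')|\le B\max_{j\in N_i}|w_j-w_j'|$;
- $|\theta_i(b_i)|\le B$ and $\mathrm E_P[b_ib_i^\top]\succeq B^{-1}I$.

**Proposition 5.1.** *Given Assumption 2, a $(2B^3,20B^9,4)$-regular Riesz flow exists on $[-a_0,a_0]$, where $a_0=1/(8B^6)$. If the model spaces are correct, then under every $P_s$ the Riesz estimator is unbiased for $\tau$ and has variance at most $256B^{11}n^{-2}\sum_i\mathrm E[Y_i^2]$.*

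The flow is explicit when the model spaces, of any dimension, consist of functions of $x$ alone. The representors $r_i(x)$ then do not change with $s$. Suppose $|r_i|\le\rho$ and each $x_j$ enters at most $D$ representors. For $a\le1/\rho$, the *bonus flow* $W^s=s\,r(X)$ is a Riesz flow, and it is $(\rho,0,2a\rho D)$-regular on $[-a,a]$.

## 6 Precision and Consistency

### 6.1 Uniform Consistency in Mean Square

For a regular flow, define
$$\kappa=K+2\mu(1+2L),\qquad \nu=\gamma+2L\rho^2 .$$

**Theorem 6.1.** *Suppose the Riesz flow is $(\rho,\gamma,\mu)$-regular on $[0,a]$. For every $n$ and every $y$ satisfying Assumption 1,*
$$\mathrm E\big[(\hat\tau-\tau(P_S))^2\big]\le\frac{32\,\kappa\,(2\rho+\nu a)}{a\sqrt n}.$$

Substituting the two constructions of Section 5.2 gives the following.

**Corollary 6.2.** *Given Assumptions 1 and 2 and $0<a\le a_0$, the mean square error is at most $C/(a\sqrt n)$, where $C$ depends only on $B$, $K$ and $L$. For the bonus flow with $L=0$, it is at most $64\rho(K/a+4\rho D)/\sqrt n$.*

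A fixed length $a$ gives the rate $n^{-1/4}$. Consistency requires only $a\sqrt n\to\infty$, so the change to the base design may vanish.

With bounded weights, the second bound allows degrees $D=o(\sqrt n)$. This is the range in which the usual dependency graph argument gives consistency under *correct* specification.

### 6.2 Fixed Designs

The same argument identifies when the unmodified experiment can be trusted. Let $\hat\tau_s$ denote the Riesz estimator under $P_s$.

**Proposition 6.3.** *Given Assumption 1 and a flow that is regular on $[-h,h]$,*
$$\mathrm E|\hat\tau_0-\tau(P)|\le2\{\tau(P_h)-\tau(P_{-h})\}+4\nu h+\frac{4\kappa}{h\sqrt n}.$$

Hence the estimator can fail at the base design only if the estimand itself changes abruptly along the flow. If $s\mapsto\tau(P_s)$ is Lipschitz uniformly in $n$, taking $h$ of order $n^{-1/4}$ gives the rate $n^{-1/4}$ without changing the experiment.

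### 6.3 Minimax Optimality

The lower bound concerns effects of incentives, so we omit $x$ in this subsection. Fix a constant $\Gamma\ge1$.

**Assumption 3** (Nontrivial contrast). Each $\mathcal M_i$ contains the constants, and $\theta_i(1)=0$. There is a symmetric positive semidefinite matrix $F$, with absolute row sums at most one, such that $w\mapsto(Fw)_i$ belongs to $\mathcal M_i$ for all $i$. The effect $\beta$ of the map $w\mapsto Fw$ satisfies $|\beta|\ge1/\Gamma$.

For direct effects, take $F=I$. For the spillover effect in Section 2.3, take $F=(I+A/D)/2$, where $A$ is the symmetric adjacency matrix and $D$ is the maximum degree.

Let $\mathcal Q$ be the class of designs $Q$ that satisfy positivity and the following conditions.

- **(Q1)** $\mathrm{Var}_Q\, f(W)\le\Gamma/n$ whenever $f$ is 1-Lipschitz for $\|\cdot\|_1$.
- **(Q2)** $n^{-1}\sum_i\mathrm{Var}_Q(W_i)\ge1/\Gamma$.
- **(Q3)** The Riesz estimator has variance at most $\Gamma/n$ for every correctly specified $y$ bounded by one.

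Under Assumptions 2 and 3, every $P_s$ belongs to $\mathcal Q$ once $\Gamma$ is large enough in terms of $B$ and $\beta$. We verify this in Section S2.

An *experiment* is any joint distribution of a design $Q\in\mathcal Q$ and an intervention $Z$. We do not require that $Z$ be drawn from $Q$. An *estimator* $T$ is any measurable, possibly randomized, function of $(Q,Z,y(Z))$, and its target is $\tau(Q)$.

Let $q(w)=\langle w,Fw\rangle/2$. An experiment has *spread at most $\Delta$* if $\mathrm E_Q\,q(W)$ lies almost surely in a fixed interval of length $\Delta$. Every experiment has spread at most $1/2$, a fixed design has spread zero, and a Riesz flow design of length $a$ has spread at most $\rho a$.

**Theorem 6.4.** *Given Assumption 3, there are $c>0$ and $n_0$, depending only on $\Gamma$, such that the following holds for $n\ge n_0$, $0<\alpha\le1/4$ and $0\le\Delta\le1/2$. For every experiment with spread at most $\Delta$ and every estimator $T$, some $y$ satisfying Assumption 1 with $K=L=0$ has*
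$$\Pr\Big(|T-\tau(Q)|\ge c\min\big\{1,(\alpha\Delta\sqrt n)^{-1/2}\big\}\Big)>\alpha .$$
*Without Assumption 1, for every experiment and estimator some bounded $y$ has $\Pr(|T-\tau(Q)|\ge c)>1/4$.*

Let $\mathcal E_n(\alpha,\Delta)$ be the infimum of all $\varepsilon$ for which some estimator and some experiment with spread at most $\Delta$ achieve $\Pr(|T-\tau(Q)|>\varepsilon)\le\alpha$ for every $y$ satisfying Assumption 1.

**Corollary 6.5.** *Given Assumptions 2 and 3, with $\Gamma$ large enough as above and $n,\alpha,\Delta$ as in Theorem 6.4,*
$$\mathcal E_n(\alpha,\Delta)\asymp\min\Big\{1,\ \frac{n^{-1/4}}{\sqrt{\alpha\Delta}}\Big\},$$
*with constants depending only on $B$, $\Gamma$, $K$ and $L$. The minimax root mean square error over all experiments is of order $n^{-1/4}$. The Riesz flow design with the Riesz estimator attains both rates.*

The case $\Delta=0$ says that no estimator is uniformly consistent under a fixed design in $\mathcal Q$. In the two-price experiment, randomizing the share of treated units while keeping $\sigma$ fixed also has spread zero, so it does not help.

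## 7 Inference

Let $V$ denote the bound in Theorem 6.1. It depends only on the design and on $K$ and $L$, both of which are zero under the basic law of demand. By Markov's inequality,
$$\hat\tau\pm\sqrt{V/\alpha}$$
covers $\tau(P_S)$ with probability at least $1-\alpha$ at every sample size. The probability is over both $S$ and the assignments.

In the setting of Corollary 6.5, this interval, truncated to $[-\rho,\rho]$, has optimal worst-case width up to a constant. In particular, the factor $\alpha^{-1/2}$ cannot be replaced by a normal quantile.

One-sided inference is also possible for a design chosen in advance.

**Proposition 7.1.** *Given Assumption 1, a flow that is regular on $[s,t]$ with $s<t$, and $0<\alpha<1$, let*
$$\varepsilon=\nu(t-s)+\frac{\kappa}{t-s}\sqrt{\frac{\log(1/\alpha)}{2n}}.$$
*Each of the events $\tau(P_t)\ge\hat\tau_s-\varepsilon$ and $\tau(P_s)\le\hat\tau_t+\varepsilon$ has probability at least $1-\alpha$.*

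For example, a run under $P_{-h}$ gives a lower confidence bound for the effect under the base design, and a run under $P_h$ gives an upper bound.

## 8 Concluding Remarks

The law of demand is enough for design-based inference from one experiment, provided the design itself is randomized. For effects of incentives, giving up all other restrictions on interference changes the optimal rate from $n^{-1/2}$ to $n^{-1/4}$.

The result has limits. The target is the effect under the selected design, which generally differs from the effect of treating everyone. The outcome must be the quantity on which incentives are paid. Our constants are large, so the intervals establish the optimal rate but would need sharpening for routine use.

Two questions remain open. One is which additional economic restrictions restore the root-$n$ rate. The other is the optimal rate when one experiment must serve many effects, since the flow is built for a single effect.

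---

# Supplement

We use two standard inequalities (Boucheron, Lugosi and Massart, 2013). Suppose $f$ is a function of independent variables and changes by at most $c_j$ when the $j$th variable changes. The Efron–Stein inequality gives $\mathrm{Var} f\le\frac12\sum_jc_j^2$. McDiarmid's inequality gives $\Pr(f\le\mathrm Ef-t)\le\exp(-2t^2/\sum_jc_j^2)$ for $t\ge0$.

## S1 Worked Examples

### S1.1 Systems Obeying the Law of Demand (Proposition 4.1)

Write $y,y'$ for the outcomes under $(x,w)$ and $(x',w')$, and let $d=d(x,x')$.

(a) Let $\chi,\chi'$ be the selected optima. Comparing $\chi$ with $\chi'$ under $(x,w)$, and then replacing $x$ by $x'$, gives
$$U(\chi,x)/n+\langle w,y\rangle\ge U(\chi',x')/n+\langle w,y'\rangle-(K_0+2)d.$$
Add the same inequality with the two interventions exchanged.

(b) The first-order conditions give $\langle g(y,x)+w,y'-y\rangle\le0$ and $\langle g(y',x')+w',y-y'\rangle\le0$. Adding them,
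$$\langle w-w',y-y'\rangle\ge\langle g(y',x)-g(y,x),y-y'\rangle+\langle g(y',x')-g(y',x),y-y'\rangle\ge-2K_0d.$$

(c) Use $\langle y-y',w-w'\rangle\ge-\|y-y'\|_2^2/(2C)-C\|w-w'\|_2^2/2$. ∎

### S1.2 Strong Interference at Every Scale (Proposition 2.1)

Regard $\{-1,1\}^n$ as a group under coordinatewise multiplication. For large $n$, the Gilbert–Varshamov bound (MacWilliams and Sloane, 1977) provides a subgroup $\mathcal C$ of size $2^k$, with $k\ge n/2$, whose elements differ pairwise in at least $n/10$ coordinates. Let $y(w)$ maximize $\langle c,w\rangle$ over $c\in\mathcal C$. By Proposition 4.1(a), this map obeys the law of demand for any tie-breaking rule.

From each coset of $\mathcal C$, fix a representative with the fewest negative entries. Let $\lambda(\xi)$ represent the coset of $\xi$. Then $\xi\lambda(\xi)\in\mathcal C$ is a maximizer at $w=\sigma\xi$, and we select it. Elsewhere, break ties by a fixed order.

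The level sets of $\xi\mapsto\xi\lambda(\xi)$ are translates of the set of representatives, so each has density $2^{-k}$. The edge-isoperimetric inequality on the cube states that a set $\mathcal A$ of density $2^{-k}$ has at least $k|\mathcal A|$ outgoing edges (Boucheron, Lugosi and Massart, 2013, Chapter 4). Reversing a uniform coordinate therefore changes the selected element of $\mathcal C$ with probability at least $k/n\ge1/2$. ∎

## S2 Construction of the Flow (Proposition 5.1)

**Existence.** Consider the Banach space of bounded Borel maps $V:\omega\mapsto\mathbb R^n$ with norm $\|V\|=\sup_\omega\|V(\omega)\|_\infty$. On the closed ball of radius $1/(4B^3)$ around $W^0$, define
$$G_i(V)=\mathrm E\big[b_i(X,V)b_i(X,V)^\top\big],\qquad \Psi(V)_i=\theta_i(b_i)^\top G_i(V)^{-1}b_i(X,V).$$
The operator norm of $G_i(V)-G_i(V')$ is at most $2B^2\|V-V'\|$. Hence $G_i(V)\succeq(2B)^{-1}I$ on the ball, and $\Psi$ is well defined.

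Since $\mathrm E[\Psi(V)_i\,b_i(X,V)]=\theta_i(b_i)$, the variable $\Psi(V)_i$ is the Riesz representor for the distribution of $(X,V)$. The identity $G^{-1}-G'^{-1}=G^{-1}(G'-G)G'^{-1}$ gives
$$\|\Psi(V)\|\le\rho:=2B^3,\qquad\|\Psi(V)-\Psi(V')\|\le(8B^6+2B^3)\|V-V'\|\le10B^6\|V-V'\|.$$
By the Picard–Lindelöf theorem, $dW^s/ds=\Psi(W^s)$ has a solution in the ball for $|s|\le1/(4B^3\rho)=a_0$. Its velocity is Lipschitz with constant $10B^6\rho=20B^9$.

**Stability.** Fix $\omega,\omega'$. Let $e_j=\mathbf 1[\omega_j\ne\omega_j']$ and $A_{ij}=\mathbf 1[j\in N_i]$, and put
$$v_j(s)=2e_j+|W_j^s(\omega)-W_j^s(\omega')|.$$
We have
$$|b_i(Z^s(\omega))-b_i(Z^s(\omega'))|\le B\,(Av(s))_i,\qquad|R_i^s(\omega)-R_i^s(\omega')|\le\rho\,(Av(s))_i.\tag{2}$$
The first bound follows from $|b_i|\le B$ if $e_j=1$ for some $j\in N_i$, and from the Lipschitz condition otherwise. The second follows from the first, because $G_i(W^s)$ is not random.

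For $s\ge0$, it follows that $v(s)\le3e+\rho\int_0^sAv(t)\,dt$ entrywise, and negative $s$ is symmetric. Iterating this inequality gives
$$v(s)\le Me,\qquad M=3\exp(\rho a_0A).$$
The $\ell_1$ and $\ell_2$ operator norms of $A$ are at most $B$, so those of $M$ are at most $3\exp(1/4)<4$. Thus we may take $\mu=4$.

**Correct specification.** Let $y_i=c_i^\top b_i$. Unbiasedness follows from the definition of the representor. By (2), the product $R_i^sY_i$ differs between $\omega$ and $\omega'$ by at most $2\rho B|c_i|(AMe)_i$. Changing $\omega_j$ therefore changes the estimator by at most $2\rho Bn^{-1}\sum_i|c_i|(AM)_{ij}$. The Efron–Stein inequality and $\mathrm E[Y_i^2]\ge|c_i|^2/(2B)$ yield
$$\mathrm{Var}(\hat\tau_s)\le\frac{32\rho^2B^4}{n^2}\sum_i|c_i|^2\le\frac{256B^{11}}{n^2}\sum_i\mathrm E[Y_i^2].\qquad∎$$

**Membership in $\mathcal Q$.** The last bound gives (Q3). If $f$ is 1-Lipschitz, changing one $\omega_j$ changes $f(W^s)$ by at most $4/n$, which gives (Q1). Under Assumption 3, $\mathrm E[R_i^s]=\theta_i(1)=0$, so
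$$|\beta|=\big|\mathrm E\langle R^s,F(W^s-\mathrm EW^s)\rangle\big|\le\rho\,\mathrm E\|W^s-\mathrm EW^s\|_1\le\rho\Big(\frac1n\sum_i\mathrm{Var}(W_i^s)\Big)^{1/2}.$$
This gives (Q2).

## S3 General Theoretical Results

### S3.1 A Comparison Inequality

Define $H_s(\omega)=\langle R^s(\omega),y(Z^s(\omega))\rangle$ and $J_s=H_s+\nu s$.

**Lemma S1.** *Given Assumption 1 and regularity, for all $s<t$ and all $\omega,\omega'$,*
$$(t-s)\{J_s(\omega)-J_t(\omega')\}\le\kappa\,d(\omega,\omega').\tag{3}$$
*This holds for any regular path with velocity $R^s$, whether or not it is a Riesz flow.*

*Proof.* Write $h=t-s$, $d=d(\omega,\omega')$ and $V=W^t(\omega')-W^s(\omega)$. Adding and subtracting $W^t(\omega)$ in the first case and $W^s(\omega')$ in the second gives
$$\|V-hR^s(\omega)\|_1\le\mu d+\gamma h^2/2,\qquad\|V-hR^t(\omega')\|_1\le\mu d+\gamma h^2/2.$$
Because the outcomes are bounded by one,
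$$\langle y(Z^t(\omega'))-y(Z^s(\omega)),V\rangle\le h\{H_t(\omega')-H_s(\omega)\}+2\mu d+\gamma h^2.$$
By Assumption 1, the left side is at least $-Kd-L\|V\|_2^2$. Incentives differ by at most two, so
$$\|V\|_2^2\le2\|W^t(\omega')-W^t(\omega)\|_2^2+2\rho^2h^2\le4\mu d+2\rho^2h^2.$$
Combining these bounds gives $h\{H_s(\omega)-H_t(\omega')\}\le\kappa d+\nu h^2$, which is (3). ∎

For a nonempty Borel set $\mathcal A$, let $d_{\mathcal A}(\omega)=\min_{\omega'\in\mathcal A}d(\omega,\omega')$. Its sublevel sets are analytic, so it is measurable in the completed probability space. It changes by at most $1/n$ with one coordinate, so $\mathrm{Var}(d_{\mathcal A})\le1/(2n)$.

If $\Pr(\mathcal A)\ge1/2$, the Cauchy–Schwarz inequality gives $(\mathrm E d_{\mathcal A})^2\le\mathrm E[d_{\mathcal A}^2]/2$. Therefore,
$$\mathrm E[d_{\mathcal A}^2]\le1/n\qquad\text{whenever }\Pr(\mathcal A)\ge1/2.\tag{4}$$

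### S3.2 The Upper Bound (Theorem 6.1)

The next lemma says that a bounded increasing function is rarely about to rise quickly. Its proof uses a Riccati equation, a device familiar from one-dimensional spectral estimates (Benguria and Loss, 2000).

**Lemma S2.** *Let $m:[0,\infty)\to[0,\Lambda]$ be nondecreasing, with $m(t)=\Lambda$ for $t>a$. For $\eta>0$, define*
$$\varepsilon(s)=\inf_{h>0}\{m(s+h)-m(s)+\eta/h\}.$$
*Then $\int_0^a\varepsilon(s)^2\,ds\le16\eta\Lambda$.*

*Proof.* Solve $v'=\min\{(v-m)_+,\Lambda\}^2/\eta$ backward from $v(a)=\Lambda$. The right side is bounded, measurable in $s$ and Lipschitz in $v$, so an absolutely continuous solution exists on $[0,a]$. Set $v=\Lambda$ after $a$. Then $v$ is nondecreasing and at most $\Lambda$.

We claim that $v\ge m$. If $v(s)<m(s)$ for some $s\le a$, monotonicity of $m$ would keep $v$ constant on $[s,a]$, contradicting $v(a)=\Lambda$. Hence $v'=(v-m)^2/\eta$ almost everywhere.

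Fix $s$, and put $e=v(s)-m(s)$ and $g(h)=v(s+h)-m(s)$. Then
$$g(0)=e,\qquad 0\le g'\le g^2/\eta,\qquad m(s+h)-m(s)\le g(h).$$
If $e=0$, Grönwall's inequality gives $g\equiv0$, so $\varepsilon(s)=0$. If $e>0$, integration gives $1/g(h)\ge1/e-h/\eta$. At $h=\eta/(2e)$, we have $g(h)\le2e$ and $\eta/h=2e$. In both cases, $\varepsilon(s)\le4e$. Consequently,
$$\int_0^a\varepsilon^2\le16\int_0^a(v-m)^2=16\eta\{v(a)-v(0)\}\le16\eta\Lambda.\qquad∎$$

**Lemma S3.** *Let $\omega$ have $n$ independent coordinates. Suppose the jointly Borel family $(J_s)_{0\le s\le a}$ satisfies (3) and takes values in an interval of length $\Lambda$. Then*
$$\int_0^a\mathrm{Var}(J_s)\,ds\le32\kappa\Lambda/\sqrt n.$$

*Proof.* We may assume that the interval is $[0,\Lambda]$ and that $\kappa>0$. Taking $\omega=\omega'$ in (3) shows that $J_s$ is nondecreasing in $s$. Its smallest median $m(s)$ is therefore nondecreasing. Set $m(t)=\Lambda$ for $t>a$, and let $\eta=\kappa/\sqrt n$.

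For $s<t\le a$, let $\mathcal A=\{J_t\le m(t)\}$. Applying (3) with the nearest $\omega'\in\mathcal A$ gives
$$J_s\le m(t)+\kappa\,d_{\mathcal A}/(t-s).$$
By (4) and Minkowski's inequality,
$$\big(\mathrm E[(J_s-m(s))_+^2]\big)^{1/2}\le m(t)-m(s)+\eta/(t-s).$$
This also holds for $t>a$, because $J_s\le\Lambda$. Taking the infimum over $t$ and applying Lemma S2,
$$\int_0^a\mathrm E[(J_s-m(s))_+^2]\,ds\le16\eta\Lambda.$$

The family $\Lambda-J_{a-s}$ also satisfies (3), and it has the nondecreasing medians $\Lambda-m(a-s)$. The same argument therefore bounds the negative part. Finally, $\mathrm{Var}(J_s)\le\mathrm E[(J_s-m(s))^2]$. ∎

*Proof of Theorem 6.1.* Along a Riesz flow, $H_s=\hat\tau_s$ and $\mathrm E[H_s]=\tau(P_s)$. The mean square error is thus $a^{-1}\int_0^a\mathrm{Var}(J_s)\,ds$. Since $|H_s|\le\rho$, Lemmas S1 and S3 apply with $\Lambda=2\rho+\nu a$. ∎

*Proof of (1).* The path $W^s=(\sigma_0+s)\xi$ has velocity $\xi$ and is $(1,0,2\sigma_1)$-regular. Apply Lemmas S1 and S3 with $\kappa=4\sigma_1$, $\nu=0$ and $\Lambda=2$. The estimator is $2H_s$, so (1) holds with $C=1024$. ∎

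### S3.3 Fixed Designs (Propositions 6.3 and 7.1)

*Proof of Proposition 6.3.* Let $m$ be a median of $J_0$, and let $\mathcal A=\{J_0\ge m\}$ and $\mathcal B=\{J_0\le m\}$. By (3) and monotonicity in $s$,
$$J_h\ge\max\{J_0,m\}-\kappa d_{\mathcal A}/h,\qquad J_{-h}\le\min\{J_0,m\}+\kappa d_{\mathcal B}/h.$$
Subtracting, taking expectations and using (4) gives
$$\mathrm E|J_0-m|\le\tau(P_h)-\tau(P_{-h})+2\nu h+2\kappa/(h\sqrt n).$$
The result follows from $\mathrm E|J_0-\mathrm EJ_0|\le2\,\mathrm E|J_0-m|$. ∎

*Proof of Proposition 7.1.* Choose $b$ with $\Pr(J_s>b)\le\alpha\le\Pr(J_s\ge b)$, and let $\mathcal A=\{J_s\ge b\}$. McDiarmid's inequality gives
$$\alpha\le\Pr(d_{\mathcal A}=0)\le\exp\{-2n(\mathrm Ed_{\mathcal A})^2\}.$$
By (3), $J_t\ge b-\kappa d_{\mathcal A}/(t-s)$. Taking expectations shows that $b-\nu s\le\tau(P_t)+\varepsilon$. The first claim follows, since $\hat\tau_s\le b-\nu s$ with probability at least $1-\alpha$. Reversing both time and sign gives the second. ∎

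### S3.4 The Lower Bound (Theorem 6.4 and Corollary 6.5)

We build two economies that pass through a sequence of regimes as the aggregate $q(w)$ grows. The second has additional regimes, which open only when the incentives lean in an unknown direction $u$. The performed intervention will probably not reveal them, but they occur often enough under $Q$ to shift the effect.

The first lemma follows the argument of Diaconis and Freedman (1984).

**Lemma S4.** *Let $u$ be uniform on $\{-1,1\}^n$. There is $c_1>0$, depending only on $\Gamma$, such that for all sufficiently large $n$ and every $Q\in\mathcal Q$,*
$$\Pr_u\Big(Q\big(\sqrt n\langle u,W\rangle>5\big)\ge c_1\Big)\ge0.9.$$

*Proof.* By Hoeffding's inequality, $\sqrt n\langle u,\mathrm E_QW\rangle>-3$ except with probability at most $\exp(-9/2)<0.02$. Let $V=W-\mathrm E_QW$ and $\pi(u)=Q(\sqrt n\langle u,V\rangle>8)$. Put $c_1=\bar\Phi(8\sqrt\Gamma)/2$, where $\bar\Phi$ is the standard normal tail. It suffices to show that $\Pr_u(\pi(u)<c_1)\to0$ along every sequence of designs in $\mathcal Q$.

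By (Q2), we may pass to a subsequence on which $\mathrm E\|V\|_2^2\to v\in[1/\Gamma,1]$. Let $V'$ be an independent copy of $V$. The function $\|V\|_2^2$ is 4-Lipschitz in $W$. Given $V'$, the function $\langle V,V'\rangle$ is 2-Lipschitz and has mean zero. By (Q1), $\|V\|_2^2\to v$ and $\langle V,V'\rangle\to0$ in probability.

Given $(V,V')$, the pair $\sqrt n(\langle u,V\rangle,\langle u,V'\rangle)$ is a sum of independent centered vectors of size $O(n^{-1/2})$. Its covariance matrix tends to $vI$ in probability. By the Lindeberg theorem, the pair converges in distribution to two independent $N(0,v)$ variables.

Hence $\mathrm E[\pi(u)]\to\bar\Phi(8/\sqrt v)$ and $\mathrm E[\pi(u)^2]\to\bar\Phi(8/\sqrt v)^2$. Thus $\pi(u)$ converges in probability to a number that is at least $2c_1$. ∎

*Proof of Theorem 6.4.* The function $q$ is convex and 1-Lipschitz for $\|\cdot\|_1$. Its gradient with respect to $\langle\cdot,\cdot\rangle$ is $Fw\in[-1,1]^n$.

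**Step 1: Choice of scale.** Divide the interval of length $\Delta$ that contains $\mathrm E_Q\,q(W)$ into $\lfloor1/(4\alpha)\rfloor$ equal parts. Each has length at most $8\alpha\Delta$, and one has probability at least $4\alpha$. Let $q_0$ be its left endpoint. Define
$$C_0=1600\Gamma/c_1,\qquad\ell=\max\{8\alpha\Delta,\ C_0/\sqrt n\},\qquad\delta=(\ell\sqrt n)^{-1/2}.$$
For large $n$, we have $\ell\le1$ and $n^{-1/4}\le\delta\le1/5$. Put
$$p(w)=1+\{q(w)-q_0\}/\ell,\qquad\bar p=\mathrm E_Q\,p(W).$$
The experiment selects a design with $\bar p\in[1,2]$ with probability at least $4\alpha$.

**Step 2: Two economies.** Draw $U$ uniformly from $[0,1]$ and $u$ uniformly from $\{-1,1\}^n$, independently of each other and of the experiment. Let $N=\lceil1.1/\delta\rceil$ and $\lambda_k=(k+U)\delta$ for $k=0,\dots,2N$. Then $0\le\lambda_0\le0.2$ and $2.2\le\lambda_{2N}\le3$.

With $o_k=\mathbf 1[k\text{ is odd}]$, define the convex functions
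$$\varphi_k(w)=\ell\lambda_kp(w)-\ell\lambda_k^2/2+o_k\big(\langle u,w\rangle-4/\sqrt n\big).$$
Let $k_0(w)$ be the smallest maximizer of $\varphi_k(w)$ among even $k$. Let $k_1(w)$ be the smallest maximizer among all $k$. For $j\in\{0,1\}$, set
$$y^j(w)=\tfrac14\big(\lambda_{k_j(w)}Fw+o_{k_j(w)}u\big)\in[-1,1]^n.$$
Each $4y^j$ is a subgradient of a maximum of convex functions. Both maps therefore satisfy Assumption 1 with $K=L=0$.

Completing the square gives
$$\varphi_k=\ell p^2/2-\ell(\lambda_k-p)^2/2+o_k\big(\langle u,w\rangle-4/\sqrt n\big).$$
Within each parity, the maximizers are thus the indices whose $\lambda_k$ is nearest to $p(w)$. If $p(w)\in[\lambda_0,\lambda_{2N}]$, the quadratic penalty of the best index of either parity is at most $\ell\delta^2/2=1/(2\sqrt n)$. Outside this range, the nearest index is even. We obtain three facts.

- **(F1)** If $\sqrt n\langle u,w\rangle<3$, then $k_1(w)=k_0(w)$.
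- **(F2)** If $\sqrt n\langle u,w\rangle>5$ and $p(w)\in[\lambda_0,\lambda_{2N}]$, then $k_1(w)$ is odd.
- **(F3)** We always have $|k_1(w)-k_0(w)|\le1$. If $\lambda_i<p(w)<\lambda_{i+1}$, both indices belong to $\{i,i+1\}$.

**Step 3: Identical data.** Fix a design $Q$ with $\bar p\in[1,2]$ and a performed intervention $z$. Consider the following events for $(U,u)$.

- **(G1)** $\sqrt n\langle u,z\rangle<3$.
- **(G2)** $|\bar p-\lambda_k|\ge\delta/20$ for all $k$.
- **(G3)** $Q(\sqrt n\langle u,W\rangle>5)\ge c_1$.

They fail with probabilities at most $0.02$, $0.1$ and $0.1$, by Hoeffding's inequality, uniformity of $U$ and Lemma S4, respectively. All three therefore hold with probability at least $3/4$. On this event, (F1) gives $y^0(z)=y^1(z)$.

**Step 4: Different effects.** Fix $(U,u)$ satisfying (G1)–(G3). Let $W\sim Q$ and $R=r^Q(W)$. The effect under $y^j$ is
$$\tau^j=\tfrac14\,\mathrm E\big[\lambda_{k_j(W)}\langle R,FW\rangle+o_{k_j(W)}\langle R,u\rangle\big].$$
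The maps $w\mapsto Fw$ and $w\mapsto u$ are correctly specified and bounded by one, with effects $\beta$ and $0$. By (Q3) and $0\le\lambda_k\le3$,
$$\big|\tau^j-\tfrac\beta4\,\mathrm E[\lambda_{k_j(W)}]\big|\le\sqrt{\Gamma/n}.\tag{5}$$
By (Q1) and Chebyshev's inequality,
$$Q\big(|p(W)-\bar p|\ge\delta/20\big)\le\frac{400\Gamma}{n\ell^2\delta^2}=\frac{400\Gamma}{\ell\sqrt n}\le\frac{c_1}4.$$

Outside this exceptional event, (G2) places $p(W)$ in the same open interval $(\lambda_i,\lambda_{i+1})$ as $\bar p$. There, by (F3), the difference $\lambda_{k_1(W)}-\lambda_{k_0(W)}$ is either zero or one fixed value in $\{-\delta,\delta\}$. By (F2) and (G3), the probability of being outside the exceptional event with a nonzero difference is at least $3c_1/4$. On the exceptional event, the difference has magnitude at most $\delta$. Therefore,
$$\big|\mathrm E[\lambda_{k_1(W)}-\lambda_{k_0(W)}]\big|\ge c_1\delta/2.$$
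Together with (5) and $\delta\ge n^{-1/4}$, this gives, for large $n$,
$$|\tau^1-\tau^0|\ge\frac{c_1\delta}{8\Gamma}-2\sqrt{\Gamma/n}\ge\frac{c_1\delta}{16\Gamma}.$$

**Step 5: Conclusion.** Choose $j\in\{0,1\}$ uniformly and independently. On the event in Step 3, the estimator has the same distribution under both economies. It therefore errs by at least $c_1\delta/(32\Gamma)$ with conditional probability at least $1/2$.

The overall probability of such an error is at least $4\alpha\cdot\frac34\cdot\frac12>\alpha$. Some fixed $(U,u,j)$ attains a probability greater than $\alpha$. Since $\delta=\min\{(8\alpha\Delta\sqrt n)^{-1/2},C_0^{-1/2}\}$, the first claim follows.

For the second claim, use $y^0=0$ and $y^1(w)=Fw\,\mathbf 1[\sqrt n\langle u,w\rangle>4]$. For any $(Q,z)$, the events (G1) and (G3) hold together with probability at least $0.88$. The data then agree, and by (Q3) the effects differ by at least $c_1/\Gamma-\sqrt{\Gamma/n}$. The same averaging gives an error bounded below by a constant with probability at least $0.44$. ∎

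*Proof of Corollary 6.5.* Theorem 6.4 gives the lower bound on $\mathcal E_n$. Taking $\alpha=1/4$ and $\Delta=1/2$ gives the lower bound on the root mean square error.

For the upper bounds, use the Riesz flow design of length $a=\min\{a_0,\Delta/\rho\}$. It has spread at most $\Delta$, and its designs belong to $\mathcal Q$ by Section S2. Apply Corollary 6.2, Markov's inequality and the bound $|\hat\tau-\tau(P_S)|\le2\rho$, which also covers $\Delta=0$. ∎
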